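\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Spectral large deviations of sparse Wigner matrices]{A short proof of the large deviation principle for the empirical spectral measure of sparse Wigner matrices}
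\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keep each entry of an $n\times n$ Wigner matrix with bounded entries with probability $p$, and divide by $\sqrt{np}$. For $p\ll1$ and $np\gg\log n$, Augeri proved that the empirical spectral measure satisfies a large deviation principle with speed $n^2p$, with a rate function expressed through Quadratic Vector Equations. We give a short and elementary proof of this theorem. It combines an edge deletion argument with a union bound over colourings of the vertices, and uses no graph limit theory. The proof only requires $p\to0$ and $np\to\infty$, and does not need the entries to be centered. It therefore also covers Erd\H{o}s--R\'enyi graphs with any diverging mean degree $o(n)$.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Setup and main result}
For a real symmetric $n\times n$ matrix $Y$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let $\mu_Y:=\frac1n\sum_j\delta_{\lambda_j}$. For a Wigner matrix with bounded entries, the large deviations of this measure are still not understood. Augeri \cite{Au} discovered that they can be determined once the matrix is diluted: the only deviations left are then those produced by a change of variance profile. The purpose of this paper is to prove her theorem by a much shorter route. The model is the following.

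\begin{Def}\label{model}
Let $A$ be a symmetric $n\times n$ matrix whose entries $(A_{jk})_{j\le k}$ are i.i.d., with a law independent of $n$, such that $|A_{jk}|\le R$ and $\EE A_{12}^2=1$. Let $\Xi=(\xi_{jk})$ be the adjacency matrix of an Erd\H{o}s--R\'enyi graph on $n$ vertices with parameter $p=p(n)$, independent of $A$. We set $X_{jk}:=A_{jk}\xi_{jk}/\sqrt{np}$.
\end{Def}

We recall the rate function of \cite{Au}. Let $\mathcal P(\RR)$ be the set of probability measures on $\RR$ with the weak topology, and let $m_\mu(z):=\int(t-z)^{-1}d\mu(t)$ for $z$ in the upper half-plane $\HH$. Let $\cW$ be the set of symmetric integrable Borel kernels $W:[0,1]^2\to[0,\infty)$, up to equality almost everywhere. Write
\[
(Wf)(x):=\int_0^1W(x,y)f(y)\,dy,\qquad d_W:=W1 .
\]
Suppose that the degree function $d_W$ is bounded. By \cite[Theorem 2.1]{AEK}, for each $z\in\HH$ the Quadratic Vector Equation (QVE)
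\begin{equation}\label{QVE}
-\frac1{m(z,x)}=z+\int_0^1W(x,y)m(z,y)\,dy,\qquad x\in[0,1],
\end{equation}
has a unique bounded solution $m(z,\cdot):[0,1]\to\HH$, and $m(z,x)=m_{\upsilon_x}(z)$ for a measurable family $(\upsilon_x)$ in $\mathcal P(\RR)$.

\begin{Def}\label{defups}
If $d_W$ is bounded, the \emph{QVE measure} of $W$ is $\upsilon_W:=\int_0^1\upsilon_x\,dx$. For a general $W\in\cW$ it is $\upsilon_W:=\lim_{C\to\infty}\upsilon_{W^{(C)}}$, where $W^{(C)}(x,y):=W(x,y)\one_{d_W(x)\le C}\one_{d_W(y)\le C}$.
\end{Def}

The existence of this limit is part of Proposition \ref{solution} below. Define
\[
L(t):=\EE e^{tA_{12}^2}-1,\qquad h_L(w):=\sup_{t\in\RR}\{tw-L(t)\},\qquad H(W):=\frac12\int_{[0,1]^2}h_L(W),
\]
and
\begin{equation}\label{rate}
I_L(\mu):=\inf\{H(W):W\in\cW,\ \upsilon_W=\mu\},\qquad\mu\in\mathcal P(\RR).
\end{equation}

\begin{The}\label{main}
Assume that $p\to0$ and $np\to\infty$. Then $\mu_X$ satisfies a large deviation principle in $\mathcal P(\RR)$ with speed $n^2p$ and good rate function $I_L$. The infimum \eqref{rate} is attained whenever it is finite.
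\end{The}

The main theorem of \cite{Au} is the case where $\EE A_{12}=0$ and $np\gg\log n$. The choice $A_{jk}\equiv1$ is allowed in Theorem \ref{main} and gives the following.

\begin{Cor}\label{ER}
If $p\to0$ and $np\to\infty$, then $\mu_{\Xi/\sqrt{np}}$ satisfies the large deviation principle of Theorem \ref{main} with $h_L(w)=w\log w-w+1$.
\end{Cor}

\begin{Rem}
In \cite[Section 1.1]{Au} the rate function $I_L$ was not expected to remain valid for $1\ll np\lesssim\log n$. Theorem \ref{main} shows that it does. The union bound in our proof costs $e^{O(n)}$, whereas the one over permutations in \cite{Au} costs $n!$.
\end{Rem}

\subsection{Related work}
Large deviation principles for the empirical spectral measure are known for Gaussian matrices \cite{BAG}, for Wigner matrices without Gaussian tails \cite{BC1}, and for matrices with bounded mean degree or heavy tails \cite{BC2,BGM}. A recent conjecture in the dense sub-Gaussian case is formulated in \cite{BH}.

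The closest work is \cite{Au}, which contains the only earlier proof of the theorem that we know. That proof has three parts. First, $\mu_X$ is shown to be exponentially equivalent to the QVE measure of the kernel $(nX_{jk}^2)$. This uses a truncation of the degrees, a tail bound for quadratic chaoses and a Bennett inequality for dependent variables. Second, a large deviation principle for this kernel is proved in the cut metric, along the lines of \cite{CV}, using the sparse regularity lemma and the compactness theorem of \cite{BCCZ}. Third, $W\mapsto\upsilon_W$ is shown to be continuous in the cut metric by counting trees.

We keep two ideas of \cite{Au}: the diagonal of the resolvent should nearly solve the QVE of the kernel $(nX_{jk}^2)$, and the lower bound comes from an exponential tilt of the squared entries. None of the results of \cite{Au} is used, nor any of the tools listed in the previous paragraph.

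Our replacements for these tools also have antecedents. Deleting a few edges in order to gain a very small failure probability is the deletion method of R\"odl and Ruci\'nski \cite{RR}; see also \cite{JR,SSW}. Lemma \ref{deletion} is a statement of this type, proved by a switching argument in the style of McKay \cite{McK}. Expanding the resolvent in a single entry is classical \cite{KKP}. The measures $\pi_q$ and $\omega_q$ of Section \ref{seccol} are versions of the empirical colour and pair measures of Doku-Amponsah and M\"orters \cite{DM}. Treating spectral data as a colouring of the vertices and then counting colourings is an idea used by Backhausz and Szegedy \cite{BS} for eigenvectors of random regular graphs.

\subsection{Outline of the proof}
We work on the imaginary axis. There the QVE has a simple $L^1$ stability estimate, valid for every integrable kernel (Section \ref{secstab}).

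The diagonal of the resolvent $G$ nearly solves the QVE if, for most edges $\{j,k\}$, the entry $G_{jk}$ computed without that edge is $o(1/\sqrt{np})$. A typical entry of $G$ is $O(1/\sqrt n)$, so only a vanishing proportion of all pairs can violate this. Removing an offending edge therefore leads to much more likely configurations. It follows that, outside an event of probability $e^{-Mn^2p}$ with $M\to\infty$, we obtain an approximate solution after removing $o(n^2p)$ edges (Section \ref{secdel}).

We then regard this approximate solution as a colouring of the vertices. It depends on $X$ in a complicated way, but at any fixed precision there are only $e^{O(n)}$ colourings, so Chernoff's bound holds for all of them at once. The colours lie in a compact space, and the QVE is a linear constraint on the laws of the colours of a vertex and of an edge. Weak limits of these laws thus yield an exact solution for a kernel with controlled entropy (Section \ref{seccol}). This gives the upper bound, the compactness of the level sets and the existence of minimizers together (Section \ref{secproof}).

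Apart from textbook analysis and probability, we only use the statement from \cite{AEK} quoted above, which is needed to define $I_L$.

\subsection{Notation}
We write $\|\cdot\|_1$ for the $L^1$ norm on $[0,1]$ or $[0,1]^2$, and $\|\cdot\|$, $\|\cdot\|_\HS$ for the operator and Hilbert--Schmidt norms. Let $I_{jn}:=(\frac{j-1}n,\frac jn]$. A function on $\{1,\dots,n\}$ is identified with the corresponding step function on the intervals $I_{jn}$. For a symmetric matrix $Y$, let $W_Y\in\cW$ be the kernel equal to $nY_{jk}^2$ on $I_{jn}\times I_{kn}$. We also set $\beta_{jk}:=\xi_{jk}A_{jk}^2=npX_{jk}^2$, so that $\EE e^{t\beta_{jk}}=1+pL(t)$ for $j\ne k$.

The function $L$ is convex and increasing, with $L(0)=0$ and $L\ge-1$. Its derivative $L'(t)=\EE[A_{12}^2e^{tA_{12}^2}]$ is an increasing homeomorphism from $\RR$ onto $(0,\infty)$, with $L'(0)=1$. Hence $h_L$ is convex and nonnegative, $h_L(L'(t))=tL'(t)-L(t)$, and $h_L(1)=0$.

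\section{Stability of the QVE on the imaginary axis}\label{secstab}

Let $D:=\{w\in\CC:|w|\le1,\ \Re w\ge0\}$. For $\eta\ge1$ and $\mu\in\mathcal P(\RR)$, set
\[
s_\eta(\mu):=-i\,m_\mu(i\eta)=\int\frac{d\mu(t)}{\eta+it}\in D .
\]
With $z=i\eta$ and $m=iu$, equation \eqref{QVE} becomes $\eta u+u\,Wu=1$. For $W\in\cW$ and a Borel function $u:[0,1]\to D$, we define the \emph{residual}
\[
r_\eta(W,u):=\|\eta u+u\,Wu-1\|_1 .
\]
Since $|u|\le1$, we have
\begin{equation}\label{lipW}
|r_\eta(W,u)-r_\eta(W',u)|\le\|W-W'\|_1 .
\end{equation}

\begin{Pro}\label{solution}
Let $W\in\cW$ and $\eta\ge1$. Up to null sets, there is exactly one Borel function $u_{W,\eta}:[0,1]\to D$ with $r_\eta(W,u_{W,\eta})=0$, and it is real. The limit in Definition \ref{defups} exists, and
\[
s_\eta(\upsilon_W)=\int_0^1u_{W,\eta},\qquad\|u_{W,\eta}-u_{W',\eta}\|_1\le\|W-W'\|_1\quad(W'\in\cW).
\]
\end{Pro}

The proposition follows from the next estimate, which we will use again for the lower bound.

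\begin{Lem}[Stability]\label{stability}
For $W\in\cW$, $\eta\ge1$ and Borel functions $u,v:[0,1]\to D$,
\[
\|u-v\|_1\le r_\eta(W,u)+r_\eta(W,v)+\int_0^1d_W\,|\Im(u+v)|,\qquad\|\Im u\|_1\le r_\eta(W,u).
\]
\end{Lem}

\begin{proof}
Put $f:=u-v$ and $c:=(u+v)/2$. Then
\[
(\eta u+u\,Wu)-(\eta v+v\,Wv)=f\,(\eta+Wc)+c\,Wf,
\]
and $|\eta+Wc|\ge1+W\Re c$. By the triangle inequality and the symmetry of $W$,
\[
r_\eta(W,u)+r_\eta(W,v)\ge\int|f|\,(1+W\Re c)-\int|c|\,W|f|=\|f\|_1-\int|f|\,W(|c|-\Re c).
\]
As $|f|\le2$ and $0\le|c|-\Re c\le|\Im c|$, the last integral is at most $2\int d_W|\Im c|$. This is the first inequality. The second is the special case $v=\bar u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solution}]
By Lemma \ref{stability}, a function with zero residual is real almost everywhere. If $r_\eta(W,u)=r_\eta(W',u')=0$, the same lemma and \eqref{lipW} then give
\begin{equation}\label{lipu}
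\|u-u'\|_1\le r_\eta(W,u')\le\|W-W'\|_1 .
\end{equation}
This proves uniqueness and the Lipschitz bound.

The kernel $W^{(C)}$ has a bounded degree function. So $u^C(x):=-i\,m(i\eta,x)$, where $m$ solves \eqref{QVE} for $W^{(C)}$, satisfies $r_\eta(W^{(C)},u^C)=0$, $|u^C|\le1/\eta$ and $\int u^C=s_\eta(\upsilon_{W^{(C)}})$. Since $W^{(C)}\to W$ in $L^1$, \eqref{lipu} shows that $u^C$ converges in $L^1$ to some $u$. Moreover $r_\eta(W,u^C)\to0$ by \eqref{lipW}. Dominated convergence along an almost everywhere convergent subsequence gives $r_\eta(W,u)=0$. Finally, for every $\eta\ge1$,
\[
\int\frac{t^2}{\eta^2+t^2}\,d\upsilon_{W^{(C)}}(t)=1-\eta\int u^C=\int u^C\,W^{(C)}u^C\le\frac{\|W\|_1}{\eta^2},
\]
so the measures $\upsilon_{W^{(C)}}$ are tight. Every limit point $\upsilon$ satisfies $s_\eta(\upsilon)=\int u_{W,\eta}$ for all $\eta\ge1$. By analyticity this determines $m_\upsilon$, and hence $\upsilon$.
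\end{proof}

We now treat countably many values of $\eta$ at once. Let $\eta_\ell:=1+1/\ell$ for $\ell\ge1$. Let $K$ be the compact space of sequences $\alpha=(\alpha_\ell)_{\ell\ge1}$ in $D$, with the metric given by $|\alpha|_*:=\sum_\ell2^{-\ell}|\alpha_\ell|$. Set
\[
\bs(\mu):=(s_{\eta_\ell}(\mu))_{\ell\ge1}\in K,\qquad\dist(\mu,\nu):=|\bs(\mu)-\bs(\nu)|_* .
\]
This distance metrizes the weak topology of $\mathcal P(\RR)$. Indeed, $\bs$ is continuous. Conversely, if $\dist(\mu_q,\mu)\to0$, the Stieltjes transform of any vague limit point of $(\mu_q)$ agrees with $m_\mu$ at the points $i\eta_\ell$. These accumulate in $\HH$, so the limit point is $\mu$.

A \emph{colouring} is a Borel map $u=(u_\ell)_{\ell\ge1}:[0,1]\to K$. Elements of $K^n$ are viewed as step colourings. We write
\[
\langle u\rangle:=\Big(\int_0^1u_\ell\Big)_{\ell\ge1}\in K,\qquad r(W,u):=\sum_{\ell\ge1}2^{-\ell}r_{\eta_\ell}(W,u_\ell),\qquad u^W:=(u_{W,\eta_\ell})_{\ell\ge1}.
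\]
Then \eqref{lipW} holds for $r$, and Proposition \ref{solution} gives
\begin{equation}\label{summary}
r(W,u^W)=0,\qquad r(W,u)=0\ \Longrightarrow\ \langle u\rangle=\bs(\upsilon_W),\qquad\dist(\upsilon_W,\upsilon_{W'})\le\|W-W'\|_1 .
\end{equation}

\section{A deletion argument}\label{secdel}

This section contains the only step of the proof that involves the eigenvalues of $X$.

\begin{Pro}\label{approx}
There are numbers $\veps_n\to0$ and events $\cG_n$ with $\frac1{n^2p}\log\PP(\cG_n^c)\to-\infty$ such that, on $\cG_n$, some $u\in K^n$ satisfies
\[
r(W_X,u)\le\veps_n,\qquad|\langle u\rangle-\bs(\mu_X)|_*\le\veps_n .
\]
\end{Pro}

We begin with a general lemma on product measures. For a vector $y$, let $y^e$ denote $y$ with its coordinate $e$ replaced by $0$.

\begin{Lem}[Deletion]\label{deletion}
Let $J$ be a finite set and $Z=(Z_e)_{e\in J}$ a vector of independent random variables in $[-\tau,\tau]$ with $\PP(Z_e\ne0)\le p\le1/2$. Let $\rho$ and $(\phi_e)_{e\in J}$ be nonnegative Borel functions on $[-\tau,\tau]^J$ such that, for every $y$,
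\[
\rho(y)\le\sum_{e\in J}\one_{y_e\ne0}\,\phi_e(y^e),\qquad\sum_{e\in J}\phi_e(y)\le b .
\]
Fix $\delta>0$. Let $B_N$ be the set of $y$ such that $\rho(y')>\delta$ for every $y'$ obtained from $y$ by setting fewer than $N$ coordinates to zero. Then $\PP(Z\in B_N)\le(2pb/\delta)^N$ for all $N\ge0$.
\end{Lem}

\begin{proof}
The variable $Z_e$ is independent of $Z^e$, and $\PP(Z_e=0)\ge1/2$. Hence, for any Borel $\psi\ge0$,
\[
\EE[\one_{Z_e\ne0}\psi(Z^e)]\le p\,\EE\psi(Z^e)\le2p\,\EE[\one_{Z_e=0}\psi(Z^e)]\le2p\,\EE\psi(Z).
\]
If $y\in B_{N+1}$, then $\rho(y)>\delta$ and $y^e\in B_N$ for every $e$. Taking $\psi=\phi_e\one_{B_N}$, we get
\[
\delta\,\PP(Z\in B_{N+1})\le\sum_e\EE\big[\one_{Z_e\ne0}(\phi_e\one_{B_N})(Z^e)\big]\le2p\sum_e\EE\big[(\phi_e\one_{B_N})(Z)\big]\le2pb\,\PP(Z\in B_N).
\]
The claim follows by induction on $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
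Take $n$ so large that $p\le1/2$ and $\tau:=R/\sqrt{np}\le1$. Let $J$ be the set of pairs $e=\{j,k\}$ with $j\ne k$. We identify $[-\tau,\tau]^J$ with the set of symmetric matrices $Y$ with zero diagonal and entries bounded by $\tau$.

For $\eta\ge1$ let $G=G_\eta(Y):=(\eta+iY)^{-1}$. This matrix is complex symmetric, $\|G\|\le1$, and $G_{jj}\in D$ by the spectral theorem. Define $g^Y\in K^n$ by $g^Y_\ell(j):=G_{\eta_\ell}(Y)_{jj}$. Then $\langle g^Y\rangle=\bs(\mu_Y)$. We will apply Lemma \ref{deletion} to $\rho(Y):=r(W_Y,g^Y)$.

The diagonal entries of the identity $(\eta+iY)G=1$ give
\begin{equation}\label{residual}
\eta G_{jj}+\sum_kY_{jk}^2G_{jj}G_{kk}-1=\sum_k\big(Y_{jk}^2G_{jj}G_{kk}-iY_{jk}G_{jk}\big).
\end{equation}
Fix $e=\{j,k\}$, and write $y:=Y_{jk}$ and $G':=G_\eta(Y^e)$. The resolvent identity $G-G'=-iG'(Y-Y^e)G$ yields $|G_{jj}-G'_{jj}|\le|y|$ and
\[
G_{jk}=G'_{jk}-iy\,(G'_{jj}G_{kk}+G'_{jk}G_{jk}).
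\]
So the term of index $k$ on the right of \eqref{residual} equals
\[
y^2(G_{jj}-G'_{jj})G_{kk}-yG'_{jk}(i+yG_{jk}),
\]
which has modulus at most $\one_{y\ne0}(\tau^3+2\tau|G'_{jk}|)$. Averaging over $j$ and summing over $\ell$, we find
\[
\rho(Y)\le\sum_{e\in J}\one_{Y_e\ne0}\,\phi_e(Y^e),\qquad\phi_{\{j,k\}}(Y):=\frac2n\Big(\tau^3+2\tau\sum_{\ell\ge1}2^{-\ell}|G_{\eta_\ell}(Y)_{jk}|\Big).
\]
By the Cauchy--Schwarz inequality, $\sum_{j,k}|G_{jk}|\le n\|G\|_\HS\le n^{3/2}$. Therefore $\sum_e\phi_e\le b:=n\tau^3+2\tau\sqrt n$, and
\[
\gamma_n:=2pb=\frac{2R^3}{\sqrt{np}}+4R\sqrt p\longrightarrow0 .
\]

For $n$ large, set $M_n:=\sqrt{\log(1/\gamma_n)}$, which tends to infinity. Apply Lemma \ref{deletion} with $\delta:=\sqrt{\gamma_n}$ and $N:=\lceil n^2p/M_n\rceil$. The event $\cG_n:=\{X\notin B_N\}$ satisfies
\[
\PP(\cG_n^c)\le\gamma_n^{N/2}\le e^{-M_nn^2p/2}.
\]
On $\cG_n$, we can set at most $n^2p/M_n$ coordinates of $X$ to zero and obtain a matrix $Y$ with $\rho(Y)\le\sqrt{\gamma_n}$. For this matrix,
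\[
\|W_X-W_Y\|_1=\frac1n\|X-Y\|_\HS^2\le\kappa_n:=\frac{2R^2}{M_n}.
\]
Take $u:=g^Y$. By \eqref{lipW}, $r(W_X,u)\le\sqrt{\gamma_n}+\kappa_n$. By the resolvent identity again,
\[
|s_\eta(\mu_Y)-s_\eta(\mu_X)|\le\frac{\|G_\eta(Y)-G_\eta(X)\|_\HS}{\sqrt n}\le\frac{\|X-Y\|_\HS}{\sqrt n}\le\sqrt{\kappa_n}
\]
for all $\eta\ge1$. The proposition holds with $\veps_n:=\sqrt{\gamma_n}+\kappa_n+\sqrt{\kappa_n}$.
\end{proof}

\section{Complexity and limits of colourings}\label{seccol}

For a bounded Borel function $\theta:K^2\to\RR$, a kernel $W\in\cW$ and a colouring $u$, define
\[
\Lambda_\theta(W,u):=\frac12\int_{[0,1]^2}\Big[\theta(u(x),u(y))\,W(x,y)-L\big(\theta(u(x),u(y))\big)\Big]dx\,dy .
\]
By definition of $h_L$,
\begin{equation}\label{fenchel}
\Lambda_\theta(W,u)\le H(W).
\end{equation}
We first bound the upper tail of $\Lambda_\theta(W_X,u)$ for all colourings of the vertices simultaneously.

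\begin{Lem}\label{union}
For every $\theta\in C(K^2)$ and $a\in\RR$,
\[
\limsup_{n\to\infty}\frac1{n^2p}\log\PP\Big(\sup_{u\in K^n}\Lambda_\theta(W_X,u)>a\Big)\le-a .
\]
\end{Lem}

\begin{proof}
Let $\veps>0$. Partition $K$ into finitely many Borel cells, say $M$, such that $L\circ\theta$ oscillates by at most $\veps$ on each product of two cells. On each such product, let $\vartheta$ be equal to the supremum of $\theta$. Then $\theta\le\vartheta$ and $L(\vartheta)\le L(\theta)+\veps$. As $W_X\ge0$, it follows that $\Lambda_\theta(W_X,u)\le\Lambda_\vartheta(W_X,u)+\veps$.

Fix $u\in K^n$ and let $t_{jk}:=\frac12[\vartheta(u(j),u(k))+\vartheta(u(k),u(j))]$. Since $L$ is convex and $L\ge-1$,
\[
n^2p\,\Lambda_\vartheta(W_X,u)\le\sum_{j<k}\big(t_{jk}\beta_{jk}-pL(t_{jk})\big)+\frac{np}2 .
\]
The $\beta_{jk}$ are independent and $\EE e^{t\beta_{jk}}\le e^{pL(t)}$, so $\EE\exp(n^2p\,\Lambda_\vartheta(W_X,u))\le e^{np/2}$. Now $\Lambda_\vartheta(W_X,u)$ depends on $u$ only through the cells containing $u(1),\dots,u(n)$. By Markov's inequality and a union bound, the probability in the statement is at most $M^ne^{np/2}e^{-(a-\veps)n^2p}$. Since $np\to\infty$ and $\veps$ is arbitrary, the lemma follows.
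\end{proof}

Fix a countable dense set $\Theta\subset C(K^2)$ containing the constant function $1$. The next proposition is deterministic. It turns approximate solutions with bounded $\Lambda_\theta$ into an exact solution for a kernel with bounded $H$.

\begin{Pro}\label{limit}
Let $a\in\RR$, and let $U_q\in\cW$ and colourings $u^q$, $q\ge1$, satisfy
\[
\lim_{q\to\infty}r(U_q,u^q)=0,\qquad\limsup_{q\to\infty}\Lambda_\theta(U_q,u^q)\le a\quad\text{for all }\theta\in\Theta .
\]
Then there is $W\in\cW$ with $H(W)\le a$ such that $\langle u^q\rangle\to\bs(\upsilon_W)$ along a subsequence.
\end{Pro}

\begin{proof}
Let $\pi_q$ be the image of Lebesgue measure under $u^q$. Let $\omega_q$ be the image of $U_q(x,y)\,dx\,dy$ under $(x,y)\mapsto(u^q(x),u^q(y))$. The hypothesis with $\theta=1$ shows that the masses of the $\omega_q$ are bounded. Since $K$ is compact, we may pass to a subsequence along which $\pi_q\to\pi$ and $\omega_q\to\omega$ weakly. Here $\pi$ is a probability measure on $K$ and $\omega$ is a finite symmetric measure on $K^2$.

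\emph{The entropy bound.} For $\theta\in\Theta$, passing to the limit gives
\begin{equation}\label{dual}
\int\theta\,d\omega-\int L(\theta)\,d\pi^{\otimes2}\le2a .
\end{equation}
By density, \eqref{dual} holds for all continuous $\theta$. It then holds for all bounded Borel $\theta$, since these are $(\omega+\pi^{\otimes2})$-almost everywhere limits of uniformly bounded continuous functions. Taking $\theta=t\one_B$ with $\pi^{\otimes2}(B)=0$ and letting $t\to\infty$, we get $\omega(B)=0$. So $\omega$ has a density $V$ with respect to $\pi^{\otimes2}$, which we choose finite, nonnegative and symmetric.

Let $T$ be a finite set of rationals containing $0$. Apply \eqref{dual} to the function $\theta$ which, at each point of $K^2$, is the smallest maximizer of $tV-L(t)$ over $t\in T$. This gives $\int\max_{t\in T}\{tV-L(t)\}\,d\pi^{\otimes2}\le2a$. The integrand is nonnegative and increases to $h_L(V)$ as $T$ exhausts the rationals. By monotone convergence,
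\begin{equation}\label{entropyV}
\frac12\int h_L(V)\,d\pi^{\otimes2}\le a .
\end{equation}

\emph{The equation.} For $f\in C(K)$ and $\ell\ge1$, the definition of the residual gives
\[
\Big|\int f(\alpha)(\eta_\ell\alpha_\ell-1)\,d\pi_q(\alpha)+\int f(\alpha)\alpha_\ell\alpha'_\ell\,d\omega_q(\alpha,\alpha')\Big|\le\|f\|_\infty\,r_{\eta_\ell}(U_q,u^q_\ell)\longrightarrow0 .
\]
Both integrands are continuous, so the left side vanishes when $(\pi_q,\omega_q)$ is replaced by $(\pi,\omega)$. As $f$ is arbitrary,
\begin{equation}\label{eqV}
\eta_\ell\alpha_\ell+\alpha_\ell\int V(\alpha,\alpha')\alpha'_\ell\,d\pi(\alpha')=1\qquad\text{for $\pi$-almost every }\alpha .
\end{equation}

\emph{Back to $[0,1]$.} Like any Borel probability measure on a compact metric space, $\pi$ is the image of Lebesgue measure under a Borel map $u:[0,1]\to K$. Set $W(x,y):=V(u(x),u(y))$. Then $W\in\cW$, \eqref{entropyV} says that $H(W)\le a$, and \eqref{eqV} says that $r(W,u)=0$. By \eqref{summary},
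\[
\langle u^q\rangle=\int\alpha\,d\pi_q(\alpha)\longrightarrow\int\alpha\,d\pi(\alpha)=\langle u\rangle=\bs(\upsilon_W).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\subsection{Level sets and minimizers}
Let $a\ge0$ and let $(\mu_q)$ be a sequence with $I_L(\mu_q)\le a$. Choose $U_q\in\cW$ with $\upsilon_{U_q}=\mu_q$ and $H(U_q)\le a+1/q$. By \eqref{summary} and \eqref{fenchel}, Proposition \ref{limit} applies to $U_q$ and $u^q:=u^{U_q}$, and $\langle u^q\rangle=\bs(\mu_q)$. So a subsequence of $(\mu_q)$ converges to some $\upsilon_W$ with $H(W)\le a$. This shows that $\{I_L\le a\}$ is compact. The same argument with a constant sequence $\mu_q=\mu$ and $a=I_L(\mu)<\infty$ shows that the infimum \eqref{rate} is attained.

\subsection{Upper bound}
Let $F\subset\mathcal P(\RR)$ be closed. It suffices to prove that $\inf_FI_L\le a$ for every $a\in\RR$ such that $\PP(\mu_X\in F)\ge e^{-an^2p}$ for infinitely many $n$.

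Let $(\Theta_q)$ be finite sets increasing to $\Theta$. For fixed $q$, Proposition \ref{approx} and Lemma \ref{union} show that the event
\[
\cG_n\cap\Big\{\max_{\theta\in\Theta_q}\ \sup_{u\in K^n}\Lambda_\theta(W_X,u)\le a+\frac1q\Big\}
\]
fails with probability $o(e^{-an^2p})$. It therefore meets $\{\mu_X\in F\}$ for some $n=n_q\ge q$. Pick a realization $X_q$ in the intersection, and let $u^q$ be the colouring given by Proposition \ref{approx}.

The kernels $W_{X_q}$ and the colourings $u^q$ satisfy the hypotheses of Proposition \ref{limit}, and $|\langle u^q\rangle-\bs(\mu_{X_q})|_*\to0$. Hence a subsequence of $(\mu_{X_q})$ converges to some $\upsilon_W$ with $H(W)\le a$. Since $F$ is closed, $\upsilon_W\in F$, and so $\inf_FI_L\le a$.

\subsection{Lower bound}
We have to show that, for $W\in\cW$ with $H(W)<\infty$ and $\veps>0$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac1{n^2p}\log\PP\big(\dist(\mu_X,\upsilon_W)<\veps\big)\ge-H(W).
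\end{equation}
For $c\ge1$, the kernel $(W\wedge c)\vee c^{-1}$ has no larger $H$ than $W$, because $h_L$ is convex with its minimum at $1$. It converges to $W$ in $L^1$ as $c\to\infty$. By \eqref{summary}, we may thus assume that $c^{-1}\le W\le c$. The implicit constants below depend only on $c$ and the law of $A_{12}$.

Let $w_{jk}$ be the average of $W$ over $I_{jn}\times I_{kn}$, and let $\overline W_n$ be the step kernel with these values. Then $\overline W_n\to W$ in $L^1$. Define $t_{jk}=O(1)$ by $L'(t_{jk})=w_{jk}$, and tilt the measure:
\[
d\widetilde\PP:=e^S\,d\PP,\qquad S:=\sum_{j<k}\big[t_{jk}\beta_{jk}-\log(1+pL(t_{jk}))\big].
\]
Under $\widetilde\PP$, the variables $(\beta_{jk})_{j<k}$ are independent with values in $[0,R^2]$. They have mean
\[
\widetilde\EE\beta_{jk}=\frac{p\,w_{jk}}{1+pL(t_{jk})}=p\,w_{jk}+O(p^2),
\]
and hence variance $O(p)$. This has two consequences.

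First, $S$ has variance $O(n^2p)$ under $\widetilde\PP$, and by Jensen's inequality,
\[
\widetilde\EE S=p\sum_{j<k}h_L(w_{jk})+O(n^2p^2)\le n^2p\,\big(H(W)+O(p)\big).
\]

Second, let $f:[0,1]\to[0,1]$ be Borel. On $I_{jn}$, the function $(W_X-\overline W_n)f$ equals $\sum_k(\beta_{jk}/p-w_{jk})\int_{I_{kn}}f$. This sum has mean $O(p+1/n)$ and variance $O(1/(np))$. So $\widetilde\EE\|(W_X-W)f\|_1\to0$, uniformly in $f$. Let $v:=u^W$, whose coordinates $v_\ell$ take values in $[0,1]$. Since $r(W,v)=0$, we have $r_{\eta_\ell}(W_X,v_\ell)\le\|(W_X-W)v_\ell\|_1$. Taking $f=1$ and $f=v_\ell$, we see that
\[
\Delta_n:=\|d_{W_X}-d_W\|_1+r(W_X,v)\qquad\text{satisfies}\qquad\widetilde\EE\Delta_n\to0 .
\]

Fix $\delta>0$ and let $\cE_n:=\{\Delta_n\le\veps/2,\ S\le n^2p\,(H(W)+\delta)\}$. By the inequalities of Markov and Chebyshev, $\widetilde\PP(\cE_n)\to1$. As $\PP(\cE_n)=\widetilde\EE[e^{-S}\one_{\cE_n}]$, Proposition \ref{approx} gives, for $n$ large,
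\begin{equation}\label{massE}
\PP(\cE_n\cap\cG_n)\ge\tfrac12e^{-n^2p(H(W)+\delta)}-\PP(\cG_n^c)\ge\tfrac14e^{-n^2p(H(W)+\delta)}.
\end{equation}

On $\cE_n\cap\cG_n$, let $u$ be the colouring given by Proposition \ref{approx}. We apply Lemma \ref{stability} to $u_\ell$ and $v_\ell$ with the kernel $W_X$. Since $v_\ell$ is real and $d_W\le c$, the second inequality of that lemma gives
\[
\int d_{W_X}|\Im(u_\ell+v_\ell)|\le\|d_{W_X}-d_W\|_1+c\,r_{\eta_\ell}(W_X,u_\ell).
\]
The first inequality, summed over $\ell$ with weights $2^{-\ell}$, then gives $|\langle u\rangle-\langle v\rangle|_*\le(1+c)\veps_n+\Delta_n$. As $\langle v\rangle=\bs(\upsilon_W)$, we obtain
\[
\dist(\mu_X,\upsilon_W)\le(2+c)\veps_n+\veps/2<\veps
\]
for $n$ large. Together with \eqref{massE}, and since $\delta$ is arbitrary, this proves \eqref{lower} and completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

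\bibitem{AEK} O. Ajanki, L. Erd\H{o}s and T. Kr\"uger, \emph{Quadratic vector equations on complex upper half-plane}, Mem. Amer. Math. Soc. 261 (2019).

\bibitem{Au} F. Augeri, \emph{Large deviations of the empirical spectral measure of supercritical sparse Wigner matrices}, Adv. Math. (2025). Section numbers and remarks refer to the preprint arXiv:2401.11925.

\bibitem{BS} \'A. Backhausz and B. Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. 47 (2019).

\bibitem{BAG} G. Ben Arous and A. Guionnet, \emph{Large deviations for Wigner's law and Voiculescu's non-commutative entropy}, Probab. Theory Related Fields 108 (1997).

\bibitem{BC1} C. Bordenave and P. Caputo, \emph{A large deviation principle for Wigner matrices without Gaussian tails}, Ann. Probab. 42 (2014).

\bibitem{BC2} C. Bordenave and P. Caputo, \emph{Large deviations of empirical neighborhood distribution in sparse random graphs}, Probab. Theory Related Fields 163 (2015).

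\bibitem{BGM} C. Bordenave, A. Guionnet and C. Male, \emph{Large deviations for macroscopic observables of heavy-tailed matrices}, arXiv:2409.14027.

\bibitem{BCCZ} C. Borgs, J. Chayes, H. Cohn and Y. Zhao, \emph{An $L^p$ theory of sparse graph convergence I: limits, sparse random graph models, and power law distributions}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{BH} T. Buc-d'Alch\'e and E. Hiesmayr, \emph{Formal large deviation principle for sub-Gaussian Wigner matrices}, arXiv:2612.48245.

\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, \emph{The large deviation principle for the Erd\H{o}s--R\'enyi random graph}, European J. Combin. 32 (2011).

\bibitem{DM} K. Doku-Amponsah and P. M\"orters, \emph{Large deviation principles for empirical measures of colored random graphs}, Ann. Appl. Probab. 20 (2010).

\bibitem{JR} S. Janson and A. Ruci\'nski, \emph{The deletion method for upper tail estimates}, Combinatorica 24 (2004).

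\bibitem{KKP} A. Khorunzhy, B. Khoruzhenko and L. Pastur, \emph{Asymptotic properties of large random matrices with independent entries}, J. Math. Phys. 37 (1996).

\bibitem{McK} B. D. McKay, \emph{Subgraphs of random graphs with specified degrees}, Congr. Numer. 33 (1981).

\bibitem{RR} V. R\"odl and A. Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. 8 (1995).

\bibitem{SSW} R. Sp\"ohel, A. Steger and L. Warnke, \emph{General deletion lemmas via the Harris inequality}, J. Comb. 4 (2013).

\end{thebibliography}

\end{document}
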